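# Global oblique detonations past a wedge and the sharp heat-release threshold for steady reacting Euler flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Xiao and Zhang constructed global entropy solutions for steady supersonic reacting flow, assuming that the reaction rate has a positive lower bound and that the reactant vanishes at infinity. For the wedge problem with a strong shock we remove both assumptions. We allow a cold, entirely unburnt incoming gas that is ignited by the shock, and we prove convergence to an oblique Zeldovich–von Neumann–Döring (ZND) detonation wave. Any heat release is allowed if the incoming flow is fast enough. For the Cauchy and slender-wedge problems with a positive rate, we obtain global solutions up to the thermal choking threshold and show that this threshold is sharp.

## 1. Introduction

### 1.1 The problem

Consider an ideal gas with $p=R\rho T$, adiabatic exponent $\gamma>1$, sound speed $c=\sqrt{\gamma p/\rho}$, entropy $S$ and velocity $\mathbf u=(u,v)$. Let $Z$ be the unburnt fraction and $q$ the binding energy. Put
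$$z=qZ,\qquad B=\tfrac12|\mathbf u|^2+\frac{c^2}{\gamma-1},\qquad U=(u,v,p,\rho,z).$$
The equations of [4] are
$$\begin{aligned}
&\operatorname{div}(\rho\mathbf u)=0,&&\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\\
&\operatorname{div}(\rho\mathbf uB)=\rho z\phi(T),&&\operatorname{div}(\rho\mathbf uz)=-\rho z\phi(T).
\end{aligned}\tag{1.1}$$
An *entropy solution* is a weak solution satisfying
$$\operatorname{div}(\rho\mathbf uS)\ge \rho z\phi(T)/T.\tag{1.2}$$

We prescribe $U=U_{\rm in}$ at $x=0$, with $z_{\rm in}\ge0$. The *Cauchy problem* is posed in $x>0$. The *wedge problem* is posed in $\{x>0,\ y>g(x)\}$, where $g(0)=0$, with the slip condition $v/u=g'$ on the wall. We write $\|f\|_{BV}=\sup|f|+\operatorname{TV}f$.

A *background shock* is a pair of constant states
$$U_-=(u_-,v_-,p_-,\rho_-,0),\qquad U_+=(u_+,0,p_+,\rho_+,0),$$
lying above and below a line $y=x\tan\beta$, $0<\beta<\pi/2$, that satisfy the Rankine–Hugoniot conditions with $p_+>p_->0$ and $u_+>c_+$. Every wedge angle below the sonic angle gives such a pair.

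### 1.2 Previous results

Building on Chen–Wagner [3] and Chen–Zhang–Zhu [5], Chen, Xiao and Zhang [4] proved global existence for small BV perturbations in the Cauchy problem, the slender-wedge problem, and the wedge problem with a strong shock. They assume:

* **(H1)** $\phi$ has a positive lower bound;
* **(H2)** $Z_{\rm in}$ vanishes at infinity, and hence is small everywhere.

Both assumptions remain in the later work of Chen–Kuang–Zhang [2] on strong rarefaction waves and of Xiang–Zhang–Zhao [12] on strong contact discontinuities. To my knowledge, these are the best previous global BV results for (1.1). Their proofs rest on the uniform exponential decay of $Z$ in $x$, which excludes a sustained detonation.

Ignition kinetics have been treated for the unsteady one-dimensional piston problem. Hu–Kuang [7] work in $BV\cap L^1$. Lai [8] and Zhang–Yu [13] construct piecewise $C^1$ solutions. The result of [13] assumes a uniform unburnt gas, small heat release, a step-function rate and a special equation of state.

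### 1.3 New results

Call $\phi$ *cold* on an interval $I$ if $\phi=0$ on $I$. Call it *$\Lambda$-hot* on $I$ if $\phi>0$ there and
$$|\ln\phi(T)-\ln\phi(T')|\le\Lambda|\ln T-\ln T'|\qquad(T,T'\in I).$$
A positive Lipschitz function on a compact interval is $\Lambda$-hot for some $\Lambda$.

Define the stream function by $dm=\rho u\,dy-\rho v\,dx$, with $m=0$ on the wall, and regard $U$ as a function of $(x,m)$. The background shock is $m=\bar\sigma x$, where $\bar\sigma=\rho_+u_+\tan\beta$. An *oblique ZND wave* of speed $\sigma$ is a solution that is constant for $m>\sigma x$, has a shock on $m=\sigma x$, and equals a $C^1$ profile $\mathcal U(\sigma x-m)$ behind the shock.

**Theorem 1 (oblique detonations).** *Fix a background shock, a number $\Lambda$, and compact intervals $I_\pm\subset(0,\infty)$ containing $T_\pm$ in their interiors. There are $\varepsilon_0,C>0$ with the following property. Let $\phi$ be $\Lambda$-hot on $I_+$, and either cold or $\Lambda$-hot on $I_-$. If*
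$$\varepsilon:=\|U_{\rm in}-U_-\|_{BV}+\|g'\|_{BV}\le\varepsilon_0,$$
*then the wedge problem has a global entropy solution such that:*

*(a) There is a shock $m=\chi(x)$ with $\chi(0)=0$ and $\|\chi'-\bar\sigma\|_{BV}\le C\varepsilon$. For all $x>0$,*
$$\|U(x,\cdot)-U_+\|_{BV(0,\chi(x))}+\|U(x,\cdot)-U_-\|_{BV(\chi(x),\infty)}\le C\varepsilon.$$

*(b) In the cold case let $U^\infty=U_{\rm in}(+\infty)$. In the hot case let $U^\infty$ be the burnt state of $U_{\rm in}(+\infty)$, defined in §2.1. There is a unique $\sigma_\infty$ near $\bar\sigma$ for which the ZND profile $\mathcal U$ with upstream state $U^\infty$ has final flow slope $g'(\infty)$. As $x\to\infty$, for every $\theta\in(0,1)$,*
$$\chi'(x)\to\sigma_\infty,\qquad \sup_{m>\chi(x)}|U-U^\infty|\to0,\qquad \sup_{\theta\chi(x)<m<\chi(x)}|U(x,m)-\mathcal U(\chi(x)-m)|\to0.$$
*For the pressure and the flow slope, the last limit also holds with $\theta=0$.*

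Neither (H1) nor (H2) is assumed, and the perturbations need not be integrable. In particular, $Z_{\rm in}\equiv1$ is allowed when $q$ is small. Nothing is assumed about $\phi$ outside $I_\pm$, so it may jump at an ignition temperature. The constants do not depend on the size of $\phi$ on either side of the shock.

The heat release only has to be small relative to the kinetic energy of the flow.

**Theorem 2 (arbitrary heat release).** *Fix any $q>0$, $\bar Z\in[0,1]$, and $p_*,\rho_*>0$ with $p_*/(R\rho_*)<T_i$. Let $\phi=0$ for $T\le T_i$ and $\phi=k_0T^\nu e^{-E_a/RT}$ for $T>T_i$, where $k_0>0$. Let $0<\vartheta_0<\arcsin(1/\gamma)$, and put*
$$\bar U=(W\cos\vartheta_0,-W\sin\vartheta_0,p_*,\rho_*,q\bar Z).$$
*For every sufficiently large $W$ the following holds. If $\|U_{\rm in}-\bar U\|_{BV}+\|g'\|_{BV}$ is small enough, the wedge problem has a global entropy solution of uniformly bounded variation. It converges to an oblique ZND wave as in Theorem 1(b).*

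Without a strong shock, we determine the exact range of heat release. Let
$$q_*(U)=\frac{(u^2-c^2)^2}{2(\gamma^2-1)u^2}$$
be the classical thermal choking value of Rayleigh flow.

**Theorem 3 (sharp threshold).** *Let $\phi$ be positive and locally Lipschitz on $(0,\infty)$. Let $\bar U$ satisfy $\bar u>\bar c>0$ and $\bar z\ge0$. Consider the Cauchy problem, omitting $g$ below, or the wedge problem with $\bar v=0$.*

*(i) If $\bar z<q_*(\bar U)$ and $\varepsilon=\|U_{\rm in}-\bar U\|_{BV}+\|g'\|_{BV}$ is small, there is a global entropy solution with $\inf(u-c)>0$ and $\sup_x\operatorname{TV}U(x,\cdot)\le C\varepsilon$.*

*(ii) If $U_{\rm in}(+\infty)=\bar U$ and $\bar z>q_*(\bar U)$, there is no global weak solution with values in a compact subset of $\{u,p,\rho>0\}$ and with $U(x,\cdot)\in BV$ for a.e. $x$. If $\bar z=q_*(\bar U)$, there is no such solution with $\inf(u-c)>0$.*

The corresponding existence theorems of [4] concern $\bar z=0$. Uniqueness of entropy solutions is not addressed here.

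### 1.4 Method

Behind a sustained detonation, $\operatorname{TV}z$ does not decay. Operator splitting then creates waves at a rate that is not integrable in $x$.

We instead place the source on additional waves in each Riemann problem, and move these waves at the current speed of the leading shock. They keep their positions relative to the shock under every outcome of Glimm's sampling. A discrete ZND profile therefore creates no weak waves in the interior.

Building the source into the Riemann solver goes back to Liu [10] and Amadori–Gosse–Guerra [1], who use stationary waves. The use of the decay of reactant jumps comes from [3, 4], and the reflection weights come from [5].

## 2. Preliminaries

### 2.1 Lagrangian form

Put $\tau=1/(\rho u)$, $w=v/u$, $\psi=\phi(T)/u$, $\mathbf e=(0,0,0,1,-1)$, and
$$V=(\tau,\,u+p\tau,\,v,\,B,\,z),\qquad F=(-w,\,-pw,\,p,\,0,\,0),\qquad G=z\psi\,\mathbf e.$$
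We parametrize the data by $m=\int_0^y\rho_{\rm in}u_{\rm in}$, which preserves BV norms, and solve
$$V_x+F_m=G,\qquad S_x\ge z\psi/T,\qquad w|_{m=0}=g'.\tag{2.1}$$
The boundary condition is understood in the weak form of $\tau_x=w_m$.

Suppose a bounded solution has $\tau$ between positive constants. Then $dy=w\,dx+\tau\,dm$, $y(0,0)=0$, defines a bi-Lipschitz change of variables with $y(x,0)=g(x)$. For Lipschitz test functions, the chain rule gives
$$\iint(a\varphi_x+b\varphi_y)\,dy\,dx=\iint\big(a\tau\varphi_x+(b-aw)\varphi_m\big)\,dm\,dx.$$
Thus (2.1) yields (1.1), (1.2), the initial condition, and zero mass flux through the wall; compare [11].

Direct computation gives
$$\mathcal D(V):=\gamma^2V_2^2-(\gamma^2-1)(2V_4-V_3^2)=(u-c^2/u)^2\tag{2.2}$$
and $(\gamma+1)u=\gamma V_2+(u-c^2/u)$. Hence $V$ is a coordinate system on $\mathcal O=\{p,\rho>0,\ u>c\}$, where $z$ may be any real number. Moreover,
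$$\mathcal D(V(U)+s\mathbf e)=2(\gamma^2-1)(q_*(U)-s).\tag{2.3}$$
As $s$ increases, $u$ decreases and $p=(V_2-u)/V_1$ increases. So $V(U)+s\mathbf e\in V(\mathcal O)$ for $0\le s<q_*(U)$. The state at $s=z$ is the *burnt state* of $U$.

The Gibbs relation gives $T\nabla_VS=(up,-u,-v,1,0)$. Consequently,
$$\nabla_VS\;D_VF=0,\qquad \nabla_VS\cdot\mathbf e=1/T.\tag{2.4}$$

On a compact neighborhood where $\phi$ is $\Lambda$-hot, there is $\kappa>0$ such that
$$\kappa\le\psi\le C\kappa,\qquad \operatorname{Lip}\psi\le C\kappa.\tag{2.5}$$
In the cold case this holds with $\kappa=0$. In §§2–4, the constants $C,c_0>0$ depend on $\phi$ only through $\Lambda$ and the temperature intervals. The mesh is taken small depending on $\kappa$.

### 2.2 Weak waves

We use the standard wave structure of steady supersonic flow; see [2, §2], [4, §2] and [9]. The eigenvalues are $0$, with multiplicity three, and
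$$\lambda_\pm=\rho\big(u\tan(\vartheta\pm\mu)-v\big),\qquad \vartheta=\arctan w,\quad \sin\mu=c/|\mathbf u|.$$
On $\mathcal O$ we have $\lambda_-<0<\lambda_+$, and these two acoustic fields are genuinely nonlinear. Admissible shocks increase $S$ along streamlines.

"Left" means smaller $m$. Let $\Phi_\pm(a)U$ be the left state of the acoustic wave with right state $U$ and pressure jump $p_{\rm left}-p_{\rm right}=a$. These maps are $C^2$ and preserve $z$.

In the coordinates $(w,p,S,B,z)$, a contact wave $\Phi_0(a)$, $a\in\mathbb R^3$, translates the last three coordinates by $a$. At a state with $v=0$,
$$\partial_a\Phi_\pm(0)U=(\pm n,1,0,0,0),\qquad n=1/(u\lambda_+)>0.\tag{2.6}$$
Nearby states are joined uniquely by $\Phi_-(\alpha^-)\Phi_0(\alpha^0)\Phi_+(\alpha^+)$. We write $|\alpha|=|\alpha^-|+|\alpha^0|+|\alpha^+|$.

### 2.3 The strong shock

In the next lemma and in §4 we also allow $p_-=0$. This is needed for Theorem 2.

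**Lemma 4.** *We have $u_->c_-$ and $\lambda_+(U_-)<\bar\sigma<\lambda_+(U_+)$. The state $H(\sigma,U)$ behind a shock of speed $\sigma$ with upstream state $U$ is smooth near $(\bar\sigma,U_-)$. At that point,*
$$w_\sigma:=\partial_\sigma w(H)>0,\qquad p_\sigma:=\partial_\sigma p(H)>0.$$

*Proof.* Let $\omega\in(0,\pi/2)$ be the angle between the upstream velocity and the shock. Let $a=|\mathbf u_-|\sin\omega$ and $b$ be the normal velocities before and after the shock, and let $t=|\mathbf u_-|\cos\omega$ be the tangential velocity. The jump conditions preserve $z$ and give
$$(\gamma+1)ab=(\gamma-1)a^2+2c_-^2=(\gamma-1)b^2+2c_+^2,$$
$$\rho_+=\rho_-a/b,\qquad p_+=p_-+\tfrac{2}{\gamma+1}\rho_-(a^2-c_-^2).$$
The speed $\sigma=\rho_-(u_-\tan(\vartheta_-+\omega)-v_-)$ has positive derivative in $\omega$. These formulas show that $H$ is smooth, also at $p_-=0$, and that $p_\sigma>0$.

Compressivity gives $a>c_-$, $b<c_+$, $b<a$ and $c_-<c_+$. Hence $u_-=t\cos\beta+a\sin\beta>u_+>c_-$. Also $\omega>\mu_-$ and $\beta<\mu_+$, which are the speed inequalities.

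The downstream flow angle is $\vartheta=\vartheta_-+\omega-\arctan(b/t)$. Since $db/da\le(\gamma-1)/(\gamma+1)$,
$$(t^2+b^2)\frac{d\vartheta}{d\omega}=\Big(1-\frac{db}{da}\Big)t^2-b(a-b)\ge\frac{2(t^2+b^2-c_+^2)}{\gamma+1}>0.$$
Thus $w_\sigma>0$. ∎

### 2.4 Sampling and interactions

We use Glimm's method [6] on a fixed grid. Let $\lambda^*$ exceed the modulus of all wave speeds, and put $l=2\lambda^*h$. At $x=kh$, the approximation is constant on the cells $(il,(i+1)l)$. Initially it takes the midpoint values of $U_{\rm in}$. The wall slope at step $k$ is $g_k=g'(kh+)$.

At each interface we solve a Riemann problem and obtain a fan $\mathcal R(\xi)$, where $\xi$ is the speed variable. Let $\xi_0,\xi_1,\dots$ be independent and uniform on $(-\lambda^*,\lambda^*)$. Each cell receives $\mathcal R(\xi_k)$ from the fan at its left end if $\xi_k>0$, and from the fan at its right end if $\xi_k<0$. We ignore the null event that $\xi_k$ is zero or the speed of a discontinuity.

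Sampling cuts each fan at the speed $\xi_k$ and reassigns the pieces, in their original order, to interfaces. Some waves will be declared *absorbed* by a boundary. Primes denote new values and $\Delta$ denotes the increment. For the weak waves we use the following notation.

* $A=\sum|\alpha|$ is their total strength, and $J$ is the absorbed strength.
* $\hat\alpha$ is the sum, family by family, of the non-absorbed waves assigned to an interface.
* $E=\sum|\alpha'-\hat\alpha|$, where $\alpha'$ denotes the strengths in the new Riemann solutions.
* Two waves *approach* if the left one belongs to a faster family, or if they belong to the same acoustic family and at least one is a shock.
* $Q=\sum|a||b|$ over all approaching pairs. $D$ is the same sum over the non-absorbed approaching pairs assigned to a common interface.

Two $C^2$ families of maps that equal the identity at parameter zero commute up to $O(|a||b|)$. Consecutive waves of one family merge up to $O(|a||b|)$, and they merge exactly if both are rarefactions or both are contacts. Hence ordering and merging the assigned weak waves costs $O(D)$ in total. This is Glimm's interaction estimate.

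We also have
$$\Delta Q\le-D+(A+A')E.\tag{2.7}$$
Indeed, cutting rarefactions leaves $Q$ unchanged, and absorption does not increase it. Passing to $\hat\alpha$ removes the pairs counted in $D$. It does not increase the other terms, because strengths, shock parts and rarefaction parts are subadditive. Finally, passing from $\hat\alpha$ to $\alpha'$ costs at most $(A+A')E$.

## 3. The flow without a strong shock

Fix $\bar U\in\mathcal O$ with $\bar z\ge0$. We treat two cases.

* *Cold case:* $\phi=0$ near $\bar T$. Put $\mathcal C=\{\bar U\}$.
* *Hot case:* $\bar z<q_*(\bar U)$. Let $\mathcal C\subset\mathcal O$ be the compact arc $V=V(\bar U)+s\mathbf e$, $0\le s\le\bar z$. Assume that $\phi$ is $\Lambda$-hot near $T(\mathcal C)$.

The *splitting scheme* performs a Glimm step for $V_x+F_m=0$, followed by $V\mapsto V+hG$ in each cell. We use it on the whole line, or on $m>0$ if $\bar v=0$. At the wall we solve $w(\Phi_+(\alpha^+)U)=g_k$, which is possible near $\mathcal C$ by (2.6).

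On the whole line, let $\hat\lambda>0$ exceed all wave speeds of this scheme. A *marker* is a sequence of interfaces $i_kl$ that advances by one cell if $0<\xi_k<s_k$ and otherwise stays fixed. The numbers $s_k\ge\hat\lambda$ are arbitrary. Let $U_*^k$ be the value immediately to the right of the marker.

**Proposition 5.** *If $\varepsilon=\|U_{\rm in}-\bar U\|_{BV}+\|g'\|_{BV}$ is small, the splitting scheme is defined for all $k$. Its values lie within $C\varepsilon$ of $\mathcal C$, and $\operatorname{TV}U^k\le C\varepsilon$. On the whole line, every marker satisfies*
$$\operatorname{TV}\big(U^k;(i_kl,\infty)\big)\le C\operatorname{TV}\big(U_{\rm in};(i_0l,\infty)\big),\tag{3.1}$$
$$\sum_k|U_*^{k+1}-U_*^k|\le C(\varepsilon+\|z_{\rm in}\|_\infty).\tag{3.2}$$
*The term $\|z_{\rm in}\|_\infty$ is absent in the cold case.*

*Proof.* We argue inductively while $A$ is small and the states lie in a fixed small neighborhood of $\mathcal C$. Contacts are stationary, so sampling does not change $z$ in any cell. Therefore
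$$0\le z^k\le\|z_{\rm in}\|_\infty(1-\kappa h)^k,\qquad \sum_k\kappa h\|z^k\|_\infty\le\|z_{\rm in}\|_\infty.\tag{3.3}$$

*Glimm step.* A $-$ wave reaching the wall is absorbed. The new wall wave differs from $\hat\alpha^+$ by $O(J+|\Delta g_k|)$. Thus $E\le C(D+J+|\Delta g_k|)$. Put
$$L=\sum(|\alpha^+|+|\alpha^0|+K_-|\alpha^-|).$$
For large $K_-$, we get $\Delta L\le-J+CD+C|\Delta g_k|$. By (2.7), for large $K$ and small $A$,
$$\Delta(L+KQ)\le-J/2+C|\Delta g_k|.$$
The quantity $Y=\operatorname{TV}z$ does not increase.

*Reaction step.* The strengths at an interior interface are $C^2$ functions of $V_R$ and $V_L-V_R$ that vanish when $V_L=V_R$. They therefore change by at most
$$Ch\big(|G_R||V_L-V_R|+|G_L-G_R|\big)\le C\kappa h\big(\|z^k\|_\infty|\alpha|+|z_L-z_R|\big).$$

The wall strength is a $C^2$ function of $(V,g_{k+1})$ that vanishes when $v=g_{k+1}=0$. The vector $\mathbf e$ is tangent to $\{v=0\}$. So the derivative of the wall strength in the direction $\mathbf e$ is $O(|v|+|g_{k+1}|)$, and this strength changes by at most $C\kappa h\|z^k\|_\infty(A+\|g'\|_\infty)$.

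Finally, the identity
$$z_L'-z_R'=(1-h\psi_L)(z_L-z_R)-hz_R(\psi_L-\psi_R)$$
gives $\Delta Y\le-\kappa hY+C\kappa h\|z^k\|_\infty A$.

*Combination.* For large $K'$, the functional $\mathcal G=L+KQ+K'Y$ satisfies
$$\mathcal G_{k+1}\le\mathcal G_k-\tfrac12J_k+C|\Delta g_k|+C\kappa h\|z^k\|_\infty(\mathcal G_k+\|g'\|_\infty).\tag{3.4}$$
By (3.3) and Gronwall's inequality, $\mathcal G_k\le Ce^{C\|z_{\rm in}\|_\infty}\varepsilon$. The state at $m=+\infty$ stays fixed in the cold case. In the hot case it moves along the segment from $U_{\rm in}(+\infty)$ to its burnt state. Hence all states lie within $C\varepsilon$ of $\mathcal C$. Choosing $\varepsilon$ last closes the induction.

*Markers.* Restrict all functionals to the interfaces strictly to the right of the marker, and declare waves leaving this set absorbed. No wave enters the set, since a wave can move right only if $0<\xi_k<\hat\lambda$, and then the marker moves too. Thus (3.4) holds for the restricted functional, without the terms involving $g$. This gives (3.1) and $\sum J_k\le C\varepsilon$.

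Sampling changes $U_*^k$ only through the absorbed waves. Hence
$$|U_*^{k+1}-U_*^k|\le CJ_k+C\kappa h\|z^k\|_\infty,$$
and (3.2) follows. ∎

## 4. The scheme behind the shock

In this section, the states $U_0^k$ immediately ahead of the shock are input data. They have $p>0$ and $z\ge0$, and may depend on $\xi_0,\dots,\xi_{k-1}$. Put $d_k=|U_0^{k+1}-U_0^k|+|g_{k+1}-g_k|$, and assume
$$\sup_k\big(|U_0^k-U_-|+|g_k|\big)+\sum_kd_k\le\delta.\tag{4.1}$$

### 4.1 Definition

Since $\bar\sigma$ is not an eigenvalue at $U_+$, the map $F_\sigma=F-\sigma V$ is locally invertible there for $\sigma$ near $\bar\sigma$. Define the *source wave* $\Sigma(r,\sigma)$ by
$$F_\sigma\big(\Sigma(r,\sigma)U\big)=F_\sigma(U)-r\mathbf e.\tag{4.2}$$
This map is smooth, equals the identity for $r=0$, and lowers $z$ by $r/\sigma$. A jump of speed $\sigma$ with left state $\Sigma(r,\sigma)U$ and right state $U$ contributes the line measure $r\mathbf e\,dx$ to $V_x+F_m$.

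At a given step, let the shock be at $m=Nl$. We number cells and interfaces **from the shock**. Cell $j$ is $((N-j)l,(N-j+1)l)$, its value is $U_j$, and interface $j$ is its left end. Thus cell $0$ is upstream, interface $0$ is the shock, and interface $N$ is the wall. Initially $N=1$ and $U_1=U_+$.

First determine $\sigma=\sigma_k$ and $\alpha_0$ from
$$U_1=\Phi_-(\alpha_0^-)\Phi_0(\alpha_0^0)H(\sigma,U_0).\tag{4.3}$$
Then put $r_j=lz_j\psi(U_j)$ for $1\le j\le N$. With the same $\sigma$, solve
$$U_{j+1}=\Phi_-(\alpha_j^-)\Phi_0(\alpha_j^0)\Sigma(r_j,\sigma)\Phi_+(\alpha_j^+)U_j\qquad(1\le j<N),\tag{4.4}$$
$$w\big(\Sigma(r_N,\sigma)\Phi_+(\alpha_N^+)U_N\big)=g_k.\tag{4.5}$$
Strengths not appearing here are zero. The implicit function theorem solves these problems uniquely near the background. For (4.3), its hypothesis is $w_\sigma+np_\sigma\ne0$, which follows from Lemma 4.

We work in a neighborhood where the four speed ranges, those of $-$ waves, contacts, source waves and $+$ waves, are separated in this order. Sample the fans $\mathcal R_j$ as in §2.4. There are three cases.

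* **(I) $\xi_k>\sigma$.** Then $N'=N$ and $U_j'=\mathcal R_j(\xi_k)$. The $+$ waves faster than $\xi_k$ move from interface $j$ to $j-1$.
* **(II) $\xi_k<0$.** Then $N'=N$ and $U_j'=\mathcal R_{j-1}(\xi_k)$. The $-$ waves slower than $\xi_k$ move from interface $j-1$ to $j$.
* **(III) $0<\xi_k<\sigma$.** Then $N'=N+1$ and $U_j'=\mathcal R_{j-1}(\xi_k)$. All $-$ waves and contacts move from index $j-1$ to $j$.

Here $1\le j\le N'$. **In every case, each source wave keeps its index.**

A $+$ wave reaching the shock in case (I), or a $-$ wave reaching the wall in case (II), is absorbed. The source waves and the strong shock are not counted in $A,Q,D,E$.

### 4.2 The uniform estimate

**Proposition 6.** *Let $\phi$ be $\Lambda$-hot on $I_+$. There are $\delta_0,C$, depending only on the background shock, $I_+$ and $\Lambda$, such that for $\delta\le\delta_0$ the scheme is defined for all $k$. At every step,*
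$$\max_{1\le j\le N}|U_j-U_+|+A+\sum_jr_j+|\sigma-\bar\sigma|\le C\delta.$$
*Moreover, $\sum_k(|\sigma_{k+1}-\sigma_k|+E_k)\le C\delta$.*

*Proof.* We estimate one step, assuming that the states lie in a fixed small neighborhood of $U_+$, that $\sigma$ is near $\bar\sigma$, and that $A$ is small. Normalize $\kappa$ in (2.5) so that $\kappa\le\psi/\sigma\le C\kappa$. Take $l$ so small that
$$\pi_j:=1-l\psi(U_j)/\sigma\in[\tfrac12,\,1-\kappa l].$$

**Step 1: size of the source waves.** In cases (I) and (II), $z_j'=z_j$ for $j\ge1$. In case (III), $z_1'=z_0$ and $z_{j+1}'=\pi_jz_j$. By induction,
$$0\le z_j\le\delta(1-\kappa l)^{j-1},\qquad r_j\le Cb_j,\qquad b_j:=\delta\kappa l(1-\kappa l)^{j-1}.\tag{4.6}$$
The numbers $b_j$ do not depend on the step. They satisfy $\sum_{j\ge1}b_j=\delta$ and $b_j\le2b_{j+1}$.

For $1\le j\le N$, let $t_j$ be the total strength of the weak waves moving between the indices $j-1$ and $j$. In each of the three cases, exactly these waves connect $U_j$ and $U_j'$. Thus
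$$|U_j'-U_j|\le Ct_j.\tag{4.7}$$

Let $\zeta_j$ be the $z$-component of $\alpha_j^0$. Then $\zeta_0=z_1-z_0$, and $\zeta_j=z_{j+1}-\pi_jz_j$ for $1\le j<N$. Define
$$Y=\sum_{j<N}|\zeta_j|,\qquad P=\sum_{j=1}^Nb_jt_j,\qquad X=\kappa lY\,\mathbf 1_{\rm III},\qquad f=d_k+b_{N+1}\mathbf 1_{\rm III}.$$
Each occurrence of case (III) increases $N$. Hence
$$\sum_kf_k\le2\delta.\tag{4.8}$$

**Step 2: the shock.** Let $a$ be the absorbed $+$ wave, with $a=0$ in cases (II) and (III). The new shock problem is
$$\Phi_-(\alpha_0'^-)\Phi_0(\alpha_0'^0)H(\sigma',U_0')=\Phi_+(a)\Phi_-(\hat\alpha_0^-)\Phi_0(\hat\alpha_0^0)H(\sigma,U_0).$$
If $a=0$ and $U_0'=U_0$, its solution is $(\hat\alpha_0,\sigma)$. Differentiate the $(w,p)$-components in $a$ at the background. By (2.6),
$$-n\dot\alpha^-+w_\sigma\dot\sigma=n,\qquad \dot\alpha^-+p_\sigma\dot\sigma=1.$$
So $\dot\alpha^-=(w_\sigma-np_\sigma)/(w_\sigma+np_\sigma)$, which has modulus less than one by Lemma 4. Thus there is $K_s<1$ such that, in a small neighborhood,
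$$|\alpha_0'^--\hat\alpha_0^-|\le K_s|a|+Cd_k,\qquad |\alpha_0'^0-\hat\alpha_0^0|+|\Delta\sigma|\le C(|a|+d_k).\tag{4.9}$$

**Step 3: updating the source waves.** In case (III), $z_j'=z_j-\zeta_{j-1}$ for $1\le j\le N$. By (2.5), (4.6) and (4.7), in all cases
$$|r_j'-r_j|\le Cb_jt_j+C\kappa l|\zeta_{j-1}|\mathbf 1_{\rm III}.$$
Replacing $\Sigma(r_j,\sigma)$ by $\Sigma(r_j',\sigma')$ changes its value by $O(e_j)$, where $e_j=|r_j'-r_j|+b_j|\Delta\sigma|$. By (4.9),
$$\sum_{j=1}^Ne_j\le C(P+X+\delta J+f).\tag{4.10}$$

**Step 4: interior interfaces.** For $1\le j<N'$, the states $U_j'$ and $U_{j+1}'$ are connected by the assigned weak waves and the old source wave $\Sigma(r_j,\sigma)$.

To bring these into the order (4.4), only the newly arrived weak waves must be exchanged with the source wave. This costs $O(b_jt_{j+1})$ in case (I), and $O(b_jt_j)$ otherwise. The sum of these costs is $O(P)$. Ordering and merging the weak waves costs $O(D)$. After updating the source waves, Lipschitz dependence in (4.4) gives
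$$\sum_{1\le j<N'}|\alpha_j'-\hat\alpha_j|\le C(D+P+X+\delta J+f).\tag{4.11}$$

**Step 5: the wall.** In cases (I) and (II), the old condition (4.5) reads
$$w\big(\Sigma(r_N,\sigma)\Phi_+(\hat\alpha_N^+)\Phi_-(a)U_N'\big)=g_k,$$
where $a$ is the absorbed $-$ wave, and $a=0$ in case (I). By (2.6), the derivative of the new wall strength in $a$ equals $-1$ at the background. For any fixed $K_w>1$, a small enough neighborhood therefore gives
$$|\alpha_N'^+-\hat\alpha_N^+|\le K_w|a|+C(d_k+e_N).\tag{4.12}$$
In case (III), no old wave is assigned to the new wall interface, and $w(U_{N+1}')=g_k$. Hence
$$|\alpha_{N+1}'^+|\le C(d_k+b_{N+1})=Cf.\tag{4.13}$$

**Step 6: reactant jumps.** For $1\le j<N'$, the formulas for $z_j'$ give the exact identities
$$\zeta_j'=\begin{cases}\zeta_j+(\pi_j-\pi_j')z_j&\text{in cases (I), (II)},\\ \pi_j'\zeta_{j-1}+(\pi_j-\pi_j')z_j&\text{in case (III)}.\end{cases}$$
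Also $|\zeta_0'|\le|\zeta_0|+d_k$ in cases (I) and (II), and $|\zeta_0'|\le d_k$ in case (III). Since $\pi_j'\le1-\kappa l$ and $|\pi_j-\pi_j'|z_j\le Cb_j(t_j+|\Delta\sigma|)$, we obtain
$$\Delta Y\le-X+C(P+\delta J+f).\tag{4.14}$$

**Step 7: the functional.** Choose $1<K_w<K_-<1/K_s$, and put
$$L=\sum_j\big(|\alpha_j^+|+K_-|\alpha_j^-|+K_0|\alpha_j^0|\big).$$
Absorption and reflection contribute at most $(-1+K_-K_s+CK_0)J$ to $\Delta L$ at the shock, and at most $(K_w-K_-)J$ at the wall. Both coefficients are negative if $K_0>0$ is small. By (4.9)–(4.13),
$$\Delta L\le-c_0J+C(D+P+X+\delta J+f),\qquad E\le C(J+D+P+X+f).\tag{4.15}$$
In particular, $A'\le A+E\le C(A+\delta)$.

To control $P$, define
$$\Pi=\sum_j\Big(|\alpha_j^+|\sum_{1\le i\le j}b_i+\big(|\alpha_j^-|+|\alpha_j^0|\big)\sum_{i>j}b_i\Big).$$
Every weight is at most $\delta$. A wave moving between the indices $j-1$ and $j$ loses exactly the weight $b_j$. Thus $\Delta\Pi\le-P+\delta E$. Together with (2.7), this gives
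$$\Delta(Q+\Pi)\le-D-P+C(A+\delta)E.\tag{4.16}$$

Set $\mathcal F=L+K_1Y+K_2(Q+\Pi)$. First choose $K_1$ large enough to absorb the term $CX$ in (4.15). Then choose $K_2$ large enough to absorb the terms in $D$ and $P$. For $A+\delta$ below a fixed threshold, (4.14)–(4.16) yield, with a smaller $c_0$,
$$\Delta\mathcal F\le-c_0(J+D+P+X)+Cf.\tag{4.17}$$

**Step 8: closing the induction.** Initially $\mathcal F+|\sigma-\bar\sigma|\le C\delta$. By (4.8) and (4.17),
$$\mathcal F_k+c_0\sum_{i<k}(J_i+D_i+P_i+X_i)\le C\delta.$$
This bounds $A$. By (4.9) and (4.15), it also bounds $\sum|\Delta\sigma|$ and $\sum E$ by $C\delta$.

Equations (4.3)–(4.6) now show that all downstream states of the fans lie within $C\delta$ of $U_+$. The next cell values are among these states. All constants depend only on the fixed neighborhood. So, for small $\delta_0$, the next Riemann problems are solvable and the induction continues. ∎

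### 4.3 Decay of the weak waves

Let $\eta_j=1-j/N$ be the relative position of interface $j$ between the wall and the shock. Put
$$M=\sum_j\Big((2-\eta_j)|\alpha_j^+|+(1+\eta_j)|\alpha_j^-|+\eta_j|\alpha_j^0|\Big).$$

**Lemma 7.** *We have*
$$M_0+\sum_k|M_{k+1}-M_k|\le C\delta,\qquad \mathbb E\sum_k\frac{M_k}{k+2}\le C\delta.$$

*Proof.* In cases (I) and (II), each moving wave loses weight $1/N$, and the other weights are unchanged. In case (III), $\eta$ does not decrease for $+$ waves, and it is multiplied by $N/(N+1)$ for the other waves. Thus no weight increases, and
$$M'\le M-\Theta+2E,$$
where $\Theta\ge0$ is the sum of the strengths times the weight losses. Since $M\ge0$, Proposition 6 gives the first assertion and $\sum\Theta_k\le C\delta$.

The speed ranges are separated. So each of the following events has conditional probability at least $c_0$: all $+$ waves move in case (I); all $-$ waves move in case (II); case (III) occurs. Since $N\le k+1$,
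$$\mathbb E(\Theta_k\mid\xi_0,\dots,\xi_{k-1})\ge \frac{c_0M_k}{2(k+2)}.$$
Take expectations and sum over $k$. ∎

## 5. Existence: proofs of Theorems 1(a) and 3(i)

For Theorem 3(i), use the splitting scheme alone.

For Theorem 1, extend $U_{\rm in}$ constantly to $m<0$, and run the splitting scheme on the whole line with $\bar U=U_-$. Choose $\hat\lambda\in(\lambda_+(U_-),\bar\sigma)$. For small $\varepsilon$, the shock of §4 is a marker with $s_k=\sigma_k$. Take $U_0^k=U_*^k$. Proposition 5 holds for every marker, so induction on $k$ gives (4.1) with $\delta=C\varepsilon$. Proposition 6 therefore applies.

Use the scheme of §4 behind the shock and the splitting scheme ahead of it. The two sampling rules agree in cell $0$ whenever this cell remains upstream. In case (I), both leave it unchanged. In case (II), both sample the fan at its right end.

From now on, auxiliary constants may depend on $\phi$. Let $U^h$ equal the cell values on each strip $kh\le x<(k+1)h$, and let $\tilde U^h$ equal the fans. Both have uniformly bounded variation in $m$. In $L^1$ on bounded $m$-intervals,
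$$\|U^h(x)-\tilde U^h(x)\|\le Ch,\qquad \|U^h(x)-U^h(x')\|\le C(|x-x'|+h).\tag{5.1}$$

**Consistency.** The distribution $V(\tilde U^h)_x+F(\tilde U^h)_m$ is the sum of three measures:

1. $lG(U_j)\,dx$ on each source wave;
2. $hG\,dm$ on the lines $x=kh$, in the cells where splitting is used;
3. the sampling jumps on those lines.

Against a compactly supported $C^1$ function $\varphi$, the first two sum to $\iint G(U^h)\varphi+O(h)$.

In the third, replace $\varphi$ by its cell averages. This costs $O(h^2)$ per step. The conditional mean of each sampled value of $V$ is its cell average before sampling. What remains is therefore a sum of $O(1/h)$ martingale differences of size $O(h)$, and its second moment is $O(h)$.

The same calculation applies to test functions that do not vanish at $x=0$. For the first equation it also applies up to the wall, where $w(\tilde U^h)=g_k$ exactly.

**Entropy.** The weak waves and the strong shock contribute nonnegative measures to $S_x$. Differentiating (4.2) in $r$ and using (2.4) gives $\sigma\,dS/dr=1/T$. So a source wave contributes
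$$\sigma(S_{\rm left}-S_{\rm right})=r_j/T(U_j)+O\big(r_j^2+r_j|\alpha_j^+|\big).$$
The errors sum over $j$ to $O(l)$. A splitting step changes $S$ by $hz\psi/T+O(h^2)$. The sampling error for $S$ is estimated as above.

**Shock position.** Let $\chi^h,\sigma^h,M^h,U_0^h$ be the step functions of $x$ with values $N_kl,\sigma_k,M_k,U_0^k$. The increment of $\chi^h$ has conditional mean $l\sigma_k/(2\lambda^*)=h\sigma_k$. By Doob's inequality, the supremum of $|\chi^h(x)-\int_0^x\sigma^h|$ on a bounded interval has second moment $O(h)$. The same holds for the displacement of a marker with $s_k\equiv\hat\lambda$, minus $\hat\lambda x$.

**Passage to the limit.** Take $h=2^{-i}$ and a countable dense family of test functions. The second moments above are summable, so all these errors tend to zero almost surely. Lemma 7 and Fatou's lemma give, almost surely,
$$\liminf_{h\to0}\int_1^\infty M^h(x)\,\frac{dx}x<\infty.$$

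Fix such an outcome and a subsequence on which these integrals are bounded. By (5.1) and Helly's theorem, along a further subsequence, $U^h(x,\cdot)\to U(x,\cdot)$ in $L^1_{\rm loc}$ for every $x$. Also $\sigma^h,M^h,U_0^h$ converge pointwise to BV functions $\sigma,M,U_0$. Finally, $\chi^h\to\chi=\int_0^x\sigma$ locally uniformly.

The limit solves (2.1) with the prescribed data, and §2.1 turns it into an entropy solution of (1.1). The bounds of Propositions 5 and 6 pass to the limit. This proves Theorems 1(a) and 3(i). ∎

## 6. Asymptotics: proof of Theorem 1(b)

Since $\sigma$ is BV, it has a limit $\sigma_\infty$. The function $M\ge0$ is also BV, and Fatou's lemma gives $\int_1^\infty M\,dx/x<\infty$. Therefore
$$M(x)\to0\qquad(x\to\infty).\tag{6.1}$$

**Ahead of the shock.** Fix $m_0>0$, and take the marker with $i_0=\lceil m_0/l\rceil$ and $s_k\equiv\hat\lambda$. It converges to $m_0+\hat\lambda x$. Since $\inf\sigma>\hat\lambda$, this line lies behind the shock for large $x$.

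For such $x$ and small $h$, (3.1) shows that all upstream cell values are within $C\operatorname{TV}(U_{\rm in};(m_0,\infty))$ of the state at $m=+\infty$. In the cold case that state is $U^\infty$. In the hot case it tends to $U^\infty$ as $x\to\infty$, uniformly in $h$, by (3.3). Let $h\to0$, then $x\to\infty$, then $m_0\to\infty$. We obtain
$$\sup_{m>\chi(x)}|U(x,m)-U^\infty|+|U_0(x)-U^\infty|\to0.\tag{6.2}$$

**The profile.** A ZND profile of speed $\sigma$ solves
$$\frac d{ds}F_\sigma(\mathcal U)=-G(\mathcal U),\qquad \mathcal U(0)=H(\sigma,U^\infty).\tag{6.3}$$
Its solution is $\mathcal U(s)=\Sigma(\varrho(s),\sigma)H(\sigma,U^\infty)$, where
$$\varrho'=(z^\infty-\varrho/\sigma)\psi(\mathcal U),\qquad \varrho(0)=0.$$
Since $0\le\varrho\le\sigma z^\infty$, the profile exists for all $s\ge0$. With $\kappa$ as in §4, it converges at rate $e^{-\kappa s}$ to
$$\mathcal U(\infty)=\Sigma(\sigma z^\infty,\sigma)H(\sigma,U^\infty).$$
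By Lemma 4 and the smallness of $U^\infty-U_-$, the slope $w(\mathcal U(\infty))$ is strictly increasing in $\sigma$ near $\bar\sigma$. So at most one speed gives the final slope $g'(\infty)$. From now on, $\mathcal U$ is the profile of speed $\sigma_\infty$.

**Behind the shock.** At a fixed $x$, equations (4.2)–(4.4) give
$$U_1=H(\sigma,U_0)+O(|\alpha_0|),\qquad F_\sigma(U_{j+1})=F_\sigma(U_j)-lG(U_j)+O(|\alpha_j|).$$
This is a perturbed Euler scheme for the Lipschitz differential equation in (6.3). The weak waves with $\eta_j\ge\theta$ have total strength at most $M^h(x)/\theta$.

Fix $s_0>0$, and take $x$ so large that $(1-\theta)\chi(x)>s_0$. For $jl\le s_0$, apply the discrete Gronwall inequality. For $jl>s_0$, the source waves have total strength at most $Ce^{-\kappa s_0}$ by (4.6). The variation of $\mathcal U$ on $(s_0,\infty)$ obeys the same bound. Letting $h\to0$ gives
$$\begin{aligned}
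&\sup_{\theta\chi(x)<m<\chi(x)}|U(x,m)-\mathcal U(\chi(x)-m)|\\
&\qquad\le C(s_0)\Big(\frac{M(x)}\theta+|\sigma(x)-\sigma_\infty|+|U_0(x)-U^\infty|\Big)+Ce^{-\kappa s_0}.
\end{aligned}$$
Let $x\to\infty$, using (6.1) and (6.2), and then let $s_0\to\infty$. This proves convergence for each $\theta>0$.

Contacts do not change $(w,p)$. Hence the oscillation of $(w,p)$ in the approximation over $0\le m\le\chi^h/2$, including the wall state, is at most $CM^h+Ce^{-\kappa\chi^h/2}$. Combined with the case $\theta=1/4$, this proves convergence of $(w,p)$ up to the wall.

The wall state has $w=g_k$, so $w(\mathcal U(\infty))=g'(\infty)$. This identifies $\sigma_\infty$ and completes the proof of Theorem 1. ∎

## 7. Proofs of Theorems 2 and 3(ii)

**Proof of Theorem 2.** Divide $\mathbf u$ by $W$, and divide $p,T,z$ by $W^2$. The equations keep their form, with rate $\phi_W(T)=\phi(W^2T)/W$. As $W\to\infty$, the scaled incoming state $\bar U_W$ tends to
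$$U_-=(\cos\vartheta_0,-\sin\vartheta_0,0,\rho_*,0).$$

In the notation of Lemma 4, $c_-=0$ gives $b=\frac{\gamma-1}{\gamma+1}a$ and $c_+^2=b^2+ab$. The downstream flow is therefore supersonic exactly when $\tan^2\omega<\frac{\gamma+1}{\gamma-1}$. On this range, the deflection
$$\omega-\arctan\Big(\frac{\gamma-1}{\gamma+1}\tan\omega\Big)$$
runs from $0$ to $\arcsin(1/\gamma)$. So there is a background shock $(U_-,U_+)$ with $p_-=0$ and deflection $\vartheta_0$.

For large $W$, the rate $\phi_W$ is $(|\nu|+1)$-hot on $[T_+/2,2T_+]$. Proposition 6 thus provides a $\delta_0$ independent of $W$. Decrease it if necessary so that $\sigma_k>3\bar\sigma/4$ and the profile construction of §6 applies.

Fix $W$ so large that $\bar U_W\in\mathcal O$, $|\bar U_W-U_-|\le\delta_0/2$, and $\lambda_+(\bar U_W)<\hat\lambda:=\bar\sigma/2$. Apply the cold case of Proposition 5 around $\bar U_W$. For a perturbation of size $\varepsilon$, it gives (4.1) with $\delta\le\delta_0/2+C_W\varepsilon$. This is at most $\delta_0$ when $\varepsilon$ is small. Sections 5 and 6 now apply with this upstream scheme. Undoing the scaling proves the theorem. ∎

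**Proof of Theorem 3(ii).** Suppose such a solution exists. Then $\hat U(x)=\lim_{y\to+\infty}U(x,y)$ exists for a.e. $x$.

Test (1.1) with $\varphi(x)\varphi_1(y-y_0)$, where $\varphi_1\in C_c^\infty$ and $\int\varphi_1=1$, and let $y_0\to\infty$. By dominated convergence, the terms containing $\varphi_1'$ tend to zero. Hence, along $\hat U$, the quantities $\rho u$, $\rho u^2+p$, $\rho uv$ and $\rho u(B+z)$ equal their values at $\bar U$, and $\hat z'=-\psi(\hat U)\hat z$.

The range is compact and $\phi>0$, so $\hat z(x)\to0$. Also $V(\hat U)=V(\bar U)+(\bar z-\hat z)\mathbf e$. The identity (2.2) holds for every state with $u,p,\rho>0$. Together with (2.3), it gives
$$\big(\hat u-\hat c^2/\hat u\big)^2=2(\gamma^2-1)\big(q_*(\bar U)-\bar z+\hat z(x)\big).$$
If $\bar z>q_*(\bar U)$, the right side is eventually negative, which is impossible. If $\bar z=q_*(\bar U)$, it tends to zero, which contradicts $\inf(u-c)>0$. ∎
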